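# Guaranteed energies and the sign of approximation errors for a two-electron spherical quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algebraic formula that encloses the lowest level of each relative angular momentum $l$ of the two-electron spherical parabolic quantum dot. The relative width of the enclosure is proved to be below $10^{-3}/(l+1)^2$ at every confinement strength. We also examine two trends reported by Pino and Villalba: that the shifted-$1/N$ method underestimates the energy, and that the exchange-only local-density energy exceeds the Hartree-Fock energy. We prove both for strong confinement and show that both reverse for weak confinement. When the confinement is removed, the local-density energy tends to a strictly negative constant.

## I. Introduction

Two electrons in a parabolic well form the smallest quantum dot in which correlation matters, and they are a standard test of many-body approximations. In effective atomic units the Hamiltonian is

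$$
\hat H=-\tfrac12(\nabla_1^2+\nabla_2^2)+\tfrac12\gamma^2(r_1^2+r_2^2)+\frac1{|\vec r_1-\vec r_2|}. \tag{1}
$$

Elementary solutions are known only for special values of the confinement strength $\gamma$ [1,2].

Pino and Villalba [3] compared the shifted-$1/N$ method [4] with numerical solutions. For the lowest relative-motion levels with $l=0,1,2$ they observed errors of up to 0.5%, 0.075% and 0.022%, always negative. Their interpolation formula has an error of up to 3.3%. They also suggested that the Kohn-Sham (KS) energy with local-density exchange always exceeds the Hartree-Fock (HF) energy.

Padé approximants [5,6] and direct numerical solutions [7] can be far more accurate, but they do not supply an error bound valid for all $\gamma$. The closest rigorous formulae that we know are those of Hall, Saad and Sen [7]. In their ground-state example the upper and lower bounds differ by 7%.

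Our main result, Theorem 2, is an algebraic enclosure whose width is below 0.1% for all $\gamma$ and decreases with $l$. It combines Barta's local-energy argument [8] with a rational logarithmic derivative, an idea familiar from the Riccati-Padé method [9]. The particular construction and its uniform error bound are, to our knowledge, new. Theorems 1 and 3 decide the two sign questions raised in Ref. [3].

Section II defines the approximations. Section III treats the shifted-$1/N$ method, the new formula and the mean-field energies, in that order. All new numerical values come from substitution in the formulae displayed.

## II. Method

Separating the centre of mass and rescaling the relative coordinate gives the levels

$$
E=\gamma\left(2N+L+\tfrac32\right)+\tfrac12\gamma\,e_{nl}(g),\qquad g=(2/\gamma)^{1/2}. \tag{2}
$$

Here $e_{nl}$ is the eigenvalue with $n$ nodes of

$$
h=-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+r^2+\frac gr ,\qquad u(0)=0 . \tag{3}
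$$

We write $\lambda=l+\frac12$ and $\Lambda=l+1$. The eigenvalues increase with $g$ from $e_{nl}(0)=4n+2\Lambda+1$.

The shifted-$1/N$ method [4] can be stated through the family

$$
h(\epsilon)=-\epsilon^2\frac{d^2}{dr^2}+\frac{(k-\epsilon d)^2-\epsilon^2/4}{r^2}+r^2+\frac gr,\qquad k-d=\lambda, \tag{4}
$$

for which $h(1)=h$. The parameter $\bar k$ of Ref. [4] is $2k$. Perturbation theory about the minimum $r_0$ of $k^2/r^2+r^2+g/r$ gives a series $\sum_j\epsilon^jE_j$ for the $n$th level, and the shift $d$ is fixed by $E_1=0$. With $s=k/r_0^2\in(0,1]$ this means

$$
d=\left(n+\tfrac12\right)\frac{\sqrt{3+s^2}}{s},\qquad r_0^2=\frac{\lambda+d}{s},\qquad g=2r_0^3(1-s^2). \tag{5}
$$

The approximation is $e^{1/N}_{nl}=E_0+E_2+E_3$, where $E_0=r_0^2(3-s^2)$. For $\gamma=1$ it gives the total ground-state energy 3.7217 tabulated in Ref. [3].

For the mean-field theories we take one doubly occupied orbital, as in Ref. [3]. For a density with $\int\rho=2$ define

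$$
T=\tfrac12\int|\nabla\sqrt\rho|^2,\quad V=\tfrac12\gamma^2\int r^2\rho,\quad U=\tfrac12\iint\frac{\rho(\vec r)\rho(\vec r\,')}{|\vec r-\vec r\,'|},\quad Y=c_x\int\rho^{4/3},
$$

with $c_x=\frac34(3/\pi)^{1/3}$. The ground-state energies are

$$
E_{HF}=\inf_\rho\left(T+V+\tfrac12U\right),\qquad E_{KS}=\inf_\rho\,(T+V+U-Y). \tag{6}
$$

We write $E_{KS}^{\rm sph}$ when only spherical densities are admitted.

## III. Results and Discussion

### A. The shifted-1/N method

**Theorem 1.** *For every $n$ and $l$, $e^{1/N}_{nl}<e_{nl}$ when $g>0$ is small enough. As $g\to\infty$, on the other hand,*

$$
e^{1/N}_{nl}-e_{nl}=\left(n+\tfrac12\right)^2(2/g)^{2/3}\,[1+O(g^{-1/3})]>0 . \tag{7}
$$

*Proof for strong confinement.* At $g=0$ the eigenvalue of (4) is linear in $\epsilon$, so the sum through $E_3$ is exact for every shift. It therefore suffices to compare slopes at $g=0$, and the variation of the shift does not contribute.

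By the Hellmann-Feynman theorem the exact slope is the oscillator average $I=\langle1/r\rangle$. The approximate slope consists of the first four terms of the expansion of $I$ in $1/k$, where $k=\lambda+2n+1$.

We use $L_n^\lambda=\sum_jc_jL_{n-j}^{\lambda-1/2}$, with $c_j=(\frac12)_j/j!$, and the orthogonality of the Laguerre polynomials. This gives

$$
I=\frac{\Gamma(k-\frac12)}{\Gamma(k)}\,S,\qquad 
S=\prod_{i=1}^n\frac{k-i}{k-i-\frac12}\;\sum_{j=0}^n\frac{c_j^2\,n!}{(n-j)!}\prod_{i=1}^j\frac1{k-n-i-\frac12}.
$$

Since $k>2n+\frac12$, $S$ is a convergent series in $1/k$ with non-negative coefficients. For the other factor, the beta integral gives

$$
\frac{\Gamma(k-\frac12)}{\Gamma(k)}=\frac1{\sqrt\pi}\int_0^\infty e^{-kt}\sqrt{\frac{Q(t)}t}\,dt,\qquad Q=te^t+\frac t2+\frac t2\coth\frac t2 .
$$

The cubic Taylor polynomial of $\sqrt Q$ is $P=1+\frac34t+\frac{25}{96}t^2+\frac7{128}t^3$. From $\frac t2\coth\frac t2\ge1+\frac{t^2}{12}-\frac{t^4}{720}$ we obtain

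$$
Q-P^2\ge0.015\,t^4+0.013\,t^5+0.005\,t^6>0 .
$$

Thus the gamma ratio strictly exceeds its first four terms, which are positive. Multiplication by $S$ preserves this property, so the exact slope is the larger one.

*Proof for weak confinement.* By (5), $g\to\infty$ corresponds to $s\to0$, and

$$
\mu\equiv r_0^{-2}=\frac{s^2}{\sqrt3\,(n+\frac12)}\,[1+O(s)] .
$$

With $r=r_0(1+\xi)$,

$$
\mu h(\epsilon)=-(\epsilon\mu)^2\partial_\xi^2+(1+\xi)^2+\frac{2(1-s^2)}{1+\xi}+\frac{c(\epsilon)}{(1+\xi)^2}.
$$

Here $c(\epsilon)=\mu^2[(k-\epsilon d)^2-\epsilon^2/4]$ is a quadratic polynomial. It equals $s^2(1-\epsilon)^2+O(s^3)$ for $|\epsilon|\le2$.

For small $c$ and $s$ the potential has a single nondegenerate well. Its perturbation coefficients $F_j(c)$, in powers of $\epsilon\mu$, are analytic in $c$ and $s^2$. Put $G(\epsilon)=\sum_{j\le3}(\epsilon\mu)^jF_j(c(\epsilon))$.

The perturbation series of such a well is asymptotic to the eigenvalue [10,11], so $\mu e_{nl}=G(1)+O(\mu^3)$. This estimate is uniform here, because the wells form a smooth compact family and $c(1)\ge0$. By definition, $\mu e_{nl}^{1/N}$ is the cubic Taylor polynomial of $G$ evaluated at $\epsilon=1$.

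Both $\mu$ and $c$ are $O(s^2)$. Uniformly for $|\epsilon|\le2$, therefore,

$$
G(\epsilon)=\sum_{i+j\le2}\frac{F_j^{(i)}(0)}{i!}\,c(\epsilon)^i(\epsilon\mu)^j+O(s^6).
$$

By Cauchy's estimates the remainder is still $O(s^6)$ after truncation. Truncation removes only one term from the polynomial, namely the $\epsilon^4$ term of $\frac12F_0''(0)c(\epsilon)^2$.

Now $F_0$ is the minimum of the potential. At $c=s=0$ the curvature there is 6 and the slope of $(1+\xi)^{-2}$ is $-2$. Hence $F_0''(0)=-\frac23+O(s^2)$, and

$$
\mu\,(e_{nl}^{1/N}-e_{nl})=\tfrac13s^4+O(s^5).
$$

Since $\mu=(2/g)^{2/3}[1+O(s^2)]$, this is (7). ∎

For a concrete counterexample take $n=l=0$ and $s=\frac14$. Then $d=\frac72$, $r_0=4$, $g=120$ and $\gamma=1/7200$. The terms $w_j(\xi)$ of the negative logarithmic derivative satisfy

$$
\begin{aligned}
w_0^2&=\tfrac1{16}(1+\xi)^{-2}+(1+\xi)^2+\tfrac{15}8(1+\xi)^{-1}-\tfrac{47}{16},\\
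2w_0w_1&=w_0'-\tfrac74(1+\xi)^{-2},\\
2w_0w_2&=w_1'-w_1^2+12(1+\xi)^{-2}-16E_2,
\end{aligned}
$$

and $256E_3=w_2'(0)-2w_1(0)w_2(0)$. These equations give

$$
\begin{aligned}
w_1&=0.65306-0.82799\,\xi+0.99017\,\xi^2-1.13359\,\xi^3+\dots,\\
w_2&=-5.98235+6.67318\,\xi+\dots
\end{aligned}
$$

Hence $e^{1/N}_{00}=47+0.67160+0.05659>47.728$. The trial function $r^{27/2}e^{-\beta r^2/2}$ with $\sqrt\beta=0.93$ gives instead

$$
e_{00}\le\tfrac{53}{52}\beta+\frac{14}\beta+120\sqrt\beta\;\frac{\Gamma(27/2)}{\Gamma(14)}<47.725 .
$$

### B. An algebraic formula with guaranteed accuracy

The formula has one parameter $\sigma$. Put $t=(\sigma-1)/2$ and $X_0=\lambda(1+\sigma)^2/\sigma+2$. Let $\sigma_0$ be the positive zero of $1+tX_0$. For $\sigma_0<\sigma<2+\sqrt3$, let $\nu$ be the positive root of

$$
(\nu-1)(4X+\nu)=(\sigma-1)X(2X-\nu),\qquad X=X_0+t\nu , \tag{8}
$$

which is a quadratic equation in $\nu$. Define

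$$
b=\sqrt X,\qquad a=\frac b{1+\sigma},\qquad z=\sigma a,\qquad \alpha=\frac{\nu(\nu-1)a}{2X^2}.
$$

The coupling and the approximate energy are

$$
g(\sigma)=2\Lambda\left(\alpha+\frac\nu a\right)+\frac{2\alpha z^4}{a^2},\qquad 
\bar e=2\Lambda+2\nu+1+\alpha(8z+4a-\alpha). \tag{9}
$$

The error is measured by

$$
\delta=\frac{5|\alpha|}{3zK^2},\qquad K=b-\alpha+2\sqrt{\lambda/\sigma}. \tag{10}
$$

**Theorem 2.** *For every $l\ge0$ and $g>0$ there is a $\sigma\in(\sigma_0,2+\sqrt3)$ with $g(\sigma)=g$. For any such $\sigma$,*

$$
\begin{aligned}
\bar e\le e_{0l}&\le\bar e+\Delta, &\quad \Delta&=\delta, &\quad&\text{if }\sigma\ge1,\\
\bar e-\Delta\le e_{0l}&\le\bar e, &\quad \Delta&=\delta+10\Lambda\alpha^2, &\quad&\text{if }\sigma<1 .
\end{aligned}
$$

*In both cases*

$$
\Delta<\frac{10^{-3}}{(l+1)^2}\;e_{0l}. \tag{11}
$$

*Proof. Step 1: every coupling is reached.* The function

$$
1+tX_0=\sigma+\tfrac\lambda2\left(\sigma^2+\sigma-1-1/\sigma\right)
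$$

is increasing, negative at $\sigma=\frac12$ and positive at $\sigma=1$. Hence $\frac12<\sigma_0<1$.

Equation (8) reads $A\nu^2+B\nu+C=0$, with

$$
A=\tfrac12\sigma(4\sigma-\sigma^2-1),\quad B=(4+2t-8t^2)X_0-1-4t,\quad C=-4X_0(1+tX_0).
$$

On the stated interval $A>0>C$, so the positive root is unique and continuous. At $\nu=1$ the quadratic equals $-2tX(2X-1)$. Thus $\nu-1$, and with it $\alpha$, has the sign of $\sigma-1$.

As $\sigma\to\sigma_0$ we have $C\to0$ with $B>0$, so $\nu\to0$ and $g\to0$. As $\sigma\to2+\sqrt3$ we have $A\to0$ with $B<0$, so $\nu\to\infty$. Then $g\ge2\Lambda\nu/a\to\infty$, because $a^2=O(\nu)$. Continuity gives the first assertion.

*Step 2: the local energy.* Write $R=r+a$ and $x=r-z$, and take

$$
\phi=r^\Lambda R^\nu e^{\alpha r-r^2/2}.
$$

The parameters satisfy

$$
\alpha=z-\frac\lambda z-\frac\nu b,\qquad \alpha+a-\frac\Lambda a=(\nu-1)\left(\frac1{2a}-\frac2b\right). \tag{12}
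$$

The first identity, multiplied by $2(1+\sigma)b$, reduces to (8). Given the first, the second reduces to $X=X_0+t\nu$.

Differentiation gives

$$
\frac{h\phi}\phi=2\alpha r+2\Lambda+2\nu+1-\alpha^2+\frac{g-2\Lambda(\alpha+\nu/a)}r-\frac{2\nu(\alpha+a-\Lambda/a)}R-\frac{\nu(\nu-1)}{R^2}.
$$

We compare this with the partial fractions

$$
\frac{x^4}{rR^2}=r-4z-2a+\frac{z^4}{a^2r}-\frac{b^4}a\left[\frac1{R^2}+\left(\frac1a-\frac4b\right)\frac1R\right].
$$

Using (9), (12) and $2\alpha b^4/a=\nu(\nu-1)$, we find

$$
h\phi=(\bar e+f)\phi,\qquad f=\frac{2\alpha x^4}{rR^2}. \tag{13}
$$

The remainder $f$ has one sign. Integrating (13) against the exact nodeless eigenfunction shows that $e_{0l}-\bar e$ has the sign of $\alpha$. The variational principle also gives $e_{0l}\le\bar e+\langle f\rangle$, where $\langle\cdot\rangle$ is the average with weight $\phi^2$.

*Step 3: the size of the remainder.* We show that

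$$
2Kb\ge12\quad\Longrightarrow\quad|\langle f\rangle|\le\delta . \tag{14}
$$

The hypothesis is checked in Steps 4 and 5.

Let $[\,\cdot\,]$ denote the average with weight $\phi^2/r$. Integration by parts gives $[G']=2[ZG]$, where by (12)

$$
Z=r-\alpha-\frac\lambda r-\frac\nu R=x\,\theta(r),\qquad \theta=1+\frac\lambda{zr}+\frac\nu{bR}.
$$

The function $\theta$ is decreasing, and

$$
R\theta=b-\alpha+r+\frac\lambda{\sigma r}\ge K .
$$

Put $\zeta=x/R$ and $M=[b^2/R^2]=[(1-\zeta)^2]$. The choices $G=x$, $G=\zeta$ and $G=1/R$ give, respectively,

$$
[x^2/R]\le\frac1{2K},\qquad[\zeta^2]\le\frac M{2Kb},\qquad[\zeta]\ge-\frac M{2Kb}.
$$

The last inequality uses $\theta\zeta\le\theta(z)\zeta$ and $b\,\theta(z)\ge K$. It follows that $M\le1+3M/(2Kb)$, so $M\le\frac43$.

For $G=x^3/R$ we have $G'=2x^2/R+b\zeta^2$. Therefore

$$
[x^4/R^2]\le\frac{2+M}{4K^2}\le\frac5{6K^2}.
$$

Finally, $G=1$ gives $[Z]=0$. Since $Z$ is increasing and concave and vanishes at $z$, Jensen's inequality gives $[r]\ge z$. As $\langle f\rangle=2\alpha[x^4/R^2]/[r]$, this proves (14).

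*Step 4: the case $\sigma\ge1$.* Put $p=(\nu-1)/X$, $q=\nu/X$ and $y=\Lambda/X$. Equation (8) becomes

$$
\sigma-1=p\,\frac{4+q}{2-q},\qquad X=\Lambda\frac{(1+\sigma)^2}\sigma+\frac{\sigma-1}2\left(\nu-1+\frac1\sigma\right), \tag{15}
$$

with $0\le p<q<2$.

Since $\sigma-1\ge2p$, the last term of $X$ is at least $p\nu/\sigma$. This is at least $\alpha b=p\nu/[2(1+\sigma)]$. Hence

$$
2Kb\ge\frac{2(1+\sigma)^2}\sigma+2\sqrt2\,\frac{1+\sigma}\sigma>12 .
$$

The enclosure now follows from Steps 2 and 3. To bound its width we need three estimates.

First, (15) gives

$$
y\le\frac\sigma{(1+\sigma)^2}\left[1-\frac{(\sigma-1)p}2\right],\qquad \sigma\ge\frac{(1+p)(2+p)}{2-p}.
$$

Both factors in the bound on $y$ decrease with $\sigma$, so we may insert the lower bound on $\sigma$. Positivity of $y$ then forces $p<\sqrt3-1$, and

$$
4y\le1-p^2\,\frac{32+36p+15p^2+2p^3}{(4+2p+p^2)^2}\le1-1.8\,p^2 .
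$$

Second, (15) gives $\sigma\ge1+2p+\frac32pq+\frac34pq^2\ge(1+p+pq/4)^2$. Also $\sqrt\sigma\,\alpha/b\le pq/4$ and $\lambda\ge\Lambda/2$. Hence

$$
\sqrt\sigma\,K/b\ge J\equiv1+p+\sqrt{2y}.
$$

Third, $\alpha=pqa/2\le a$ and $\sigma<4$. Therefore

$$
\frac{\alpha(8z+4a-\alpha)}\nu\ge\frac{p\,(8\sigma+3)}{2(1+\sigma)^2}\ge0.7p .
$$

Together with $(2\Lambda+1)/\nu\ge\min(1,2y/p)$, this gives

$$
\bar e/\nu\ge D\equiv2+0.7p+\min(1,2y/p).
$$

Since $\delta=5\nu(\nu-1)/(6\sigma X^2K^2)$, we arrive at

$$
\frac{\Lambda^2\delta}{\bar e}\le\frac56\,\Phi,\qquad\Phi=\frac{py^2}{J^2D}.
$$

The function $\Phi$ increases with $y$, so we may set $y=(1-1.8p^2)/4$. Then $py^2$ increases up to $p=\frac13$ and decreases afterwards, $J$ is concave in $p$, and $2y/p$ decreases. Table I follows by evaluation at the endpoints and at $p=\frac13$.

**Table I.** Bounds valid throughout each interval of $p$.

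| $p$ | $py^2\le$ | $J\ge$ | $D\ge$ | $10^3\,\Phi\le$ |
|---|---|---|---|---|
| $[0,\,0.18]$ | 0.00998 | 1.707 | 3 | 1.15 |
| $[0.18,\,0.27]$ | 0.01274 | 1.866 | 3.126 | 1.18 |
| $[0.27,\,0.40]$ | 0.01334 | 1.929 | 3.079 | 1.17 |
| $[0.40,\,0.50]$ | 0.01268 | 1.996 | 2.83 | 1.13 |
| $[0.50,\,\sqrt3-1]$ | 0.00946 | 1.865 | 2.35 | 1.16 |

Thus $\Phi<1.2\times10^{-3}$. Since $\bar e\le e_{0l}$, this proves (11).

*Step 5: the case $\sigma<1$.* Now $0<\nu<1$, $\alpha<0$ and $\sigma>\frac12$. We have $X\ge4\Lambda-\nu(1-\sigma)/2\ge3.75$. Equation (8) then gives $\nu(1-\sigma)\le2.5\,\nu(1-\nu)/X\le\frac16$, so $X\ge3.9\Lambda$. Consequently

$$
2Kb>13,\qquad \sigma K^2\ge\left(\sqrt{\sigma X}+2\sqrt\lambda\right)^2\ge7.89\Lambda ,
$$

$$
\delta\le\frac{1.74\times10^{-3}}{\Lambda^3},\qquad\alpha^2\le\frac1{144X^3}\le\frac{1.18\times10^{-4}}{\Lambda^3},\qquad\frac{|\alpha|}z<0.02 .
$$

Thus $\Delta<3\times10^{-3}/\Lambda^2$. Since $e_{0l}\ge3$, this gives (11).

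For the lower bound we use Temple's inequality [12]. For a normalized trial function with mean energy $\langle h\rangle<e_{1l}$, it states that

$$
e_{0l}\ge\langle h\rangle-\frac{\|(h-\langle h\rangle)\phi\|^2}{e_{1l}-\langle h\rangle}.
$$

Here $\langle h\rangle\le\bar e\le2\Lambda+3$ and $e_{1l}\ge2\Lambda+5$. Therefore $e_{0l}\ge\bar e-\delta-\frac12\langle f^2\rangle$.

Since $z<a$ we have $|x|\le R$, and so $f^2\le4\alpha^2(r^2+z^4/r^2)$. The identity $\langle G'\rangle=-2\langle G\phi'/\phi\rangle$, with $G=r$ and $G=1/r$, gives

$$
\langle r^2\rangle\le\Lambda+\tfrac32,\qquad\lambda\langle r^{-2}\rangle\le1+|\alpha|\langle1/r\rangle\le1.02 .
$$

In the last step we used $\langle1/r\rangle=1/[r]\le1/z$. Equation (12) gives $z^2\le\Lambda$. Hence $\langle f^2\rangle\le20\Lambda\alpha^2$, as required. ∎

The formula requires the solution of one algebraic equation, as does the shifted-$1/N$ method. The midpoint of the enclosure is guaranteed to be within 0.05%, 0.0125% and 0.0056% of $e_{0l}$ for $l=0,1,2$. The errors observed in Ref. [3] for the same states were 0.5%, 0.075% and 0.022%. For very large $l$ the $1/N$ series can be more accurate, and the gain is then the guarantee.

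At $\sigma=1$ the width vanishes, and we recover the known exact solution $g=2\sqrt\Lambda$, $e_{0l}=2\Lambda+3$ [1,2]. For $g=1$ and $l=0$ we have $\sigma\approx0.76285$ and

$$
4.0563<e_{00}<4.0585 .
$$

Reference [7] gives the bounds $3.79049<e_{00}<4.07988$ and the numerical value 4.057877.

The proof uses only that $\Lambda\ge1$ is real. It therefore also covers two-dimensional dots with angular momentum $|m|\ge1$, for which $\Lambda=|m|+\frac12$.

### C. The mean-field energies

Define

$$
\mathcal E(\kappa)=\min_{\bar r>0}\left(\frac9{4\bar r^2}+\gamma^2\bar r^2+\frac\kappa{\bar r}\right),
$$

and let $\kappa_0=\frac65\sqrt{3/5}=0.92951\ldots$ and $\kappa_1=\sqrt{3/\pi}=0.97720\ldots$

**Theorem 3.**

*(a) For all $\gamma$, $\ \mathcal E(\kappa_0)\le E_{HF}\le\mathcal E(\kappa_1)\le1.034\,\mathcal E(\kappa_0)$. Moreover $E_{HF}/\gamma^{2/3}\to9/5$ as $\gamma\to0$.*

*(b) For $\gamma\ge1/12$, $\ E_{HF}<\mathcal E(1)\le E_{KS}\le E_{KS}^{\rm sph}\le\mathcal E(1.12)$.*

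*(c) $E_{KS}<E_{HF}$ for $\gamma\le7\times10^{-4}$, and $E_{KS}^{\rm sph}<E_{HF}$ for $\gamma\le2\times10^{-5}$.*

*(d) The weak-confinement limits satisfy*

$$
-\frac3{32\pi^2}\le\lim_{\gamma\to0}E_{KS}\le-0.0045,\qquad\lim_{\gamma\to0}E_{KS}^{\rm sph}\le-0.0004 .
$$

*Proof of (a).* Put $\bar r^2=\frac12\int r^2\rho$. Then $V=\gamma^2\bar r^2$, and the uncertainty principle gives $T\ge9/(4\bar r^2)$.

A uniform ball of charge 2 and radius $\beta=\sqrt{5/3}\,\bar r$ has self-energy $12/(5\beta)$. Its potential $v$ is everywhere at least $3/\beta-r^2/\beta^3$. Positivity of the Coulomb energy of the difference between $\rho$ and the ball gives

$$
U\ge\int v\rho-\frac{12}{5\beta}\ge\frac{12}{5\beta}=\frac{2\kappa_0}{\bar r}. \tag{16}
$$

This proves the lower bound, and in particular $E_{HF}\ge\frac95\gamma^{2/3}$. Smoothed balls of radius $\gamma^{-2/3}$ have $T=O(\gamma^{4/3})$, so they approach this value as $\gamma\to0$.

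For the upper bound, take a Gaussian density of charge $m$ proportional to $e^{-\eta^2|\vec r-\vec r_c|^2}$. It has

$$
T=\tfrac34m\eta^2,\quad V=\tfrac12m\gamma^2\left(r_c^2+\frac3{2\eta^2}\right),\quad U=\frac{m^2\eta}{\sqrt{2\pi}},\quad Y=\frac{c_x(3/4)^{3/2}}{\sqrt\pi}\,m^{4/3}\eta . \tag{17}
$$

With $m=2$ and $r_c=0$ this gives $E_{HF}\le\mathcal E(\kappa_1)$. Rescaling $\bar r$ gives $\mathcal E(\kappa_1)\le(\kappa_1/\kappa_0)^{2/3}\mathcal E(\kappa_0)$, and the factor is below 1.034.

*Proof of (b).* The same Gaussian gives $E_{KS}^{\rm sph}\le\mathcal E(1.12)$.

For the lower bound, write $\rho=2\psi^2$, so that $T=\|\nabla\psi\|_2^2$. We estimate $Y$ by Nasibov's argument [13]. For the unitary Fourier transform, the sharp Hausdorff-Young inequality [14] states that

$$
\int\psi^{8/3}\le\frac{(8/5)^{5/2}}{2\pi(8/3)^{3/2}}\,\|\hat\psi\|_{8/5}^{8/3}.
$$

Hölder's inequality with the weight $k^2+\tau^2$ gives

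$$
\|\hat\psi\|_{8/5}^{8/3}\le(T+\tau^2)^{4/3}\left(\frac{\pi^2}{8\tau^5}\right)^{1/3}.
$$

Choosing $\tau^2=5T/3$, we obtain $Y\le C_0\sqrt T$ with $C_0=0.571$.

Suppose first that $\bar r\le3/C_0$. The function $T-C_0\sqrt T$ then increases for $T\ge9/(4\bar r^2)$. By (16) the KS functional is at least

$$
\frac9{4\bar r^2}+\gamma^2\bar r^2+\frac{2\kappa_0-\frac32C_0}{\bar r}.
$$

This is at least $\mathcal E(1)$, because $2\kappa_0-\frac32C_0>1$.

If $\bar r>3/C_0$, the functional is at least $-C_0^2/4+\gamma^2\bar r^2+2\kappa_0/\bar r$. This agrees with the previous bound at $\bar r=3/C_0$. It increases beyond that point, since $\gamma^2(3/C_0)^3>\kappa_0$ for $\gamma\ge1/12$. Finally, $\kappa_1<1$ gives $E_{HF}<\mathcal E(1)$.

*Proof of (c) and (d).* When densities are added, $T$ is subadditive and $Y$ is superadditive. By Newton's theorem, two spherical clouds repel with at most the energy of the corresponding point charges, even if they overlap.

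Place twelve Gaussians of charge $\frac16$ at the vertices of a regular icosahedron of radius $r_c$. The sum of the inverse pair distances is below $49.166/r_c$. By (17),

$$
E_{KS}\le\tfrac32\eta^2-0.1649\,\eta+\frac{3\gamma^2}{2\eta^2}+\gamma^2r_c^2+\frac{49.166}{36\,r_c}.
$$

Taking $\eta=0.055$ and optimizing $r_c$ gives

$$
E_{KS}\le-0.00453+2.327\,\gamma^{2/3}+496\,\gamma^2. \tag{18}
$$

For a spherical trial density use two concentric Gaussians, with $(m,\eta)=(\frac14,\,0.047)$ and $(m',\eta')=(\frac74,\,1.32\gamma^{2/3})$. Their mutual repulsion is at most $2mm'\eta'/\sqrt\pi$. Hence

$$
E_{KS}^{\rm sph}\le-4.17\times10^{-4}+2.27\,\gamma^{2/3}+2.3\,\gamma^{4/3}+85\,\gamma^2. \tag{19}
$$

Comparing (18) and (19) with $E_{HF}\ge\frac95\gamma^{2/3}$ proves (c). Both KS energies are monotone in $\gamma$, so the upper bounds in (d) follow as well.

For the lower bound we use an argument of Lions [15]. If $v_H$ is the Hartree potential, then

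$$
4\pi\int\rho^{3/2}=\int\nabla\sqrt\rho\cdot\nabla v_H\le4\sqrt{\pi TU}\le2\sqrt\pi\,(T+U).
$$

It follows that

$$
T+U-Y\ge\int\rho\left(2\sqrt\pi\,\rho^{1/2}-c_x\rho^{1/3}\right)\ge-\frac{2c_x^3}{27\pi}=-\frac3{32\pi^2}.\qquad∎
$$

Part (b) proves the ordering suggested in Ref. [3] over the whole range tabulated there, $\gamma\ge1/9$. Part (c) disproves it as a general statement, even with spherical symmetry imposed.

The weak-confinement formulae of Ref. [3] also need correction. The HF coefficient is the electrostatic value $9/5$, rather than $3^{2/3}$. By (d), no law of the form $E_{KS}\propto\gamma^{2/3}$ can hold.

The negative limit comes from the self-binding of small fractional charges, an instance of the known self-interaction error of local functionals [16]. Li and Li [17] found that local exchange evaluated on the exact density diverges in the semiclassical limit; see also Ref. [18]. That already points to an eventual reversal of the ordering. In our units their divergence is a term of order $-\gamma^{11/18}$, which still tends to zero. Theorem 3 adds explicit ranges for the two orderings and shows that the minimized energy has a nonzero limit.

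## IV. Concluding remarks

We have enclosed every nodeless relative-motion level of the two-electron spherical dot, and hence all centre-of-mass excitations of these levels, by an algebraic formula. Its relative width is below $10^{-3}/(l+1)^2$ for all confinement strengths. We have also proved that the shifted-$1/N$ error changes sign for every level, and that the local-density and Hartree-Fock energies exchange order.

Three questions remain open. The enclosure does not cover states with radial nodes. We have not shown that either change of sign occurs only once. The order of $E_{KS}$ and $E_{HF}$ is undecided for $7\times10^{-4}<\gamma<1/12$.
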